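\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\FF{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\ZZ{{\mathbf Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\sing{\mathrm{sing}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Kempf's theorem for pencils]{Jet schemes and Kempf's theorem for
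pencils on an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kempf, the loci $W^0_d(C)$ have rational singularities for
every smooth curve $C$. We extend this to pencils, with no generality
assumption: $W^1_d(C)$ is irreducible of the expected dimension and has
rational singularities whenever $\Cliff(C)>12(g-d)>0$. A bound linear in $g-d$
is necessary, and no such theorem holds for $W^r_d(C)$ with $r\geq 3$. The main
step is an estimate, in terms of the Clifford index, for the jet schemes of the
normalized conormal variety of $W^0_d(C)$. It also shows that this variety has
rational singularities exactly when $C$ is not hyperelliptic.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $C$ is a smooth projective curve of genus $g\geq 4$ over an
algebraically closed field $k$ of characteristic zero, and $K$ is its canonical
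bundle. We write $G^r_d(C)$ for the scheme of linear series of degree $d$ and
dimension $r$, and $W^r_d(C)\subset\Pic^d(C)$ for the Brill--Noether locus with
its determinantal scheme structure.

Kempf \cite{Kem} showed that $W^0_d(C)$ has rational singularities on
\emph{every} curve. Zhu \cite{Zhu} reproved this for the theta divisor
$\Theta=W^0_{g-1}(C)$ by means of jet schemes, showed that these schemes detect
hyperellipticity, and asked which other properties of a curve can be read from
the jets of its Brill--Noether loci. Bath and Musta\c{t}\u{a} \cite{BM} recently
recovered the statement for $\Theta$ from a theorem on determinantal
hypersurfaces.

For $r\geq 1$ the singularities of $W^r_d(C)$ have mostly been studied on
particular classes of curves. On a general curve all Petri maps are injective
\cite{Gie}, and $W^r_d(C)$ is then locally a generic determinantal variety
times a smooth factor; see \cite{Bud}, and \cite{Zhu} for the log canonical
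thresholds. Hyperelliptic curves are treated in \cite{SY} and \cite{BD2}, and
smoothness on general curves of fixed gonality in \cite{Cop}. For an arbitrary
curve there are the dimension bounds of Martens, Mumford and Keem
\cite[IV.5]{ACGH}, and a variant involving the Clifford index \cite{Gin}. Much
less is known about the singularities at points where the Petri map has a
kernel; see the discussion in \cite{BD1}.

Our main result extends Kempf's theorem to pencils. The only hypothesis is a
lower bound on the Clifford index. For a scheme $X$, let $\pi_m:X_m\to X$ denote
the projection from the $m$-th jet scheme.

\begin{thma}
Let $C$ be any smooth projective curve of genus $g$, let $d\leq g-1$, and
suppose that
$$\Cliff(C)>12(g-d).$$
Then $G^1_d(C)$ and $W^1_d(C)$ are normal irreducible varieties of dimension
$\rho=2d-g-2$ with rational singularities. Moreover, for every $m\geq 0$,
$$\dim \pi_m^{-1}\bigl(G^1_d(C)_{\sing}\bigr)\leq
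(m+1)\rho-\tfrac14\Cliff(C)+3(g-d).$$
If $\Cliff(C)>12(g-d)+4$, then $G^1_d(C)$ has terminal singularities.
\end{thma}

The gonality is at most $\Cliff(C)+3$ by \cite{CM}. So, for example, the
singular locus $W^1_{g-1}(C)$ of the theta divisor itself has rational
singularities on every curve of gonality at least $16$. The theorem applies to
curves that are far from satisfying Petri's condition, such as plane curves,
where $h^0(L)$ can be proportional to $g$ at points of $W^1_d(C)$. Its
hypothesis has the right order of magnitude, since the conclusion can fail as
soon as $\Cliff(C)<g-d$ (Remark~\ref{sharp}).

We deduce Theorem A from a study of the scheme
$$P_d=\{(D,D')\in C^{(d)}\times C^{(2g-2-d)}\mid D+D'\in|K|\},$$
where $C^{(d)}$ is the symmetric product. For $d=g-1$ this is the finite cover
of $|K|$ that describes the Gauss map of $\Theta$ in Andreotti's proof of the
Torelli theorem.

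\begin{thmb}
Let $2\leq d\leq g-1$. The scheme $P_d$ has rational singularities if and only
if $C$ is not hyperelliptic. In that case it is the normalization of the
projectivized conormal variety of $W^0_d(C)$, and for every $m\geq0$,
$$\dim\pi_m^{-1}\bigl((P_d)_{\sing}\bigr)\leq (m+1)(g-1)-\tfrac14\Cliff(C).$$
\end{thmb}

One might expect Theorem A to hold for each $r$ once the Clifford index is large
enough. This is not so.

\begin{thmc}
Fix $r\geq 3$. If $C$ is a smooth plane curve of sufficiently large odd degree,
then $W^r_{g-1}(C)$ is not a variety of the expected dimension with rational
singularities.
\end{thmc}

Here is the idea of the proof of Theorem A. Consider the restriction map
$H^0(K)\to H^0(K|_D)$ as $D$ varies in $C^{(d)}$. Its kernel gives $P_d$, and
the kernel of its transpose gives the pencils containing $D$. A matrix and its
transpose have the same elementary divisors, and this yields an exact identity
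between the numbers of jets of $G^1_d(C)$ and of $P_d$ over a finite field. By
Hensel's lemma, it remains to bound those jets of $P_d$ along which the Jacobian
matrix degenerates to high order.

Along such a jet many points of $D+D'$ collide. We record the rates of collision
in a lattice of logarithmic differentials. This lattice is a module over the
functions on $C$, so it determines a decreasing sequence of subdivisors
$E_1\geq E_2\geq\cdots$ of a canonical divisor. The relevant log discrepancy
turns out to be at least
$$\tfrac12\sum_j\bigl(\deg E_j-2h^0(E_j)+2\bigr),$$
and this is where the Clifford index enters.

The use of elementary divisors along jets follows \cite{Zhu}. Detecting rational
singularities by counting points over finite rings goes back to \cite{Mus} and
\cite{AA}. The comparison of the kernels of a family of matrices and of their
transposes is familiar from \cite{Ros}, and Lemma~\ref{hensel} is a form of
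nonarchimedean stationary phase \cite{Igu}. The new ingredient is
Proposition~\ref{key}.

Two questions are left open. We do not know whether an analogue of Theorem A
holds for $r=2$, the only remaining value of $r$. We also do not determine the
best constant in Theorem A, which lies between $1$ and $12$.

In the first section we recall what we need about jet schemes, prove the
estimate for $P_d$, and obtain Theorem B. The second section transfers the
estimate to pencils and contains the proofs of Theorems A and C.

\section{Jet schemes and subdivisors of canonical divisors}

For a scheme $X$ of finite type over $k$, the $k$-points of $X_m$ are the
morphisms $\Spec k[t]/(t^{m+1})\to X$, and $X_\infty$ is the space of arcs. We
shall use two general results.

\begin{theorem}[\cite{Mus}, \cite{EM}]\label{mustata}
Let $X$ be a local complete intersection variety of dimension $e$. If
$\dim\pi_m^{-1}(X_{\sing})<(m+1)e$ for all $m$, then $X$ has rational
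singularities. If $\dim\pi_m^{-1}(X_{\sing})<(m+1)e-1$ for all $m$, then $X$ has
terminal singularities.
\end{theorem}

Let $M$ be a smooth variety. A \emph{divisorial valuation} on $M$ is a positive
integer multiple $v=e\cdot\ord_E$, where $E$ is a prime divisor over $M$. Its log
discrepancy is $A(v)=e(k_E+1)$, where $k_E$ is the coefficient of $E$ in the
relative canonical divisor.

\begin{theorem}[{\cite[\S2]{ELM}}]\label{elm}
Let $B\subset M_m$ be an irreducible closed subset that does not dominate $M$.
The order of vanishing along a general arc in the inverse image of $B$ in
$M_\infty$ is a divisorial valuation $v$, and $\codim(B,M_m)\geq A(v)$.
\end{theorem}

For a divisor $E$ on $C$ put $\Cliff(E)=\deg E-2h^0(E)+2$. The Clifford index
$c=\Cliff(C)$ is the minimum of $\Cliff(E)$ over the divisors with
$h^0(E)\geq2$ and $h^1(E)\geq2$. It is unchanged by extension of the ground
field. It satisfies $0\leq c\leq(g-1)/2$, and it vanishes only for hyperelliptic
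curves. By Riemann--Roch, $\Cliff(E)=\Cliff(K-E)$. Hence, for effective divisors
$E$ and $H$ with $E+H\in|K|$,
\begin{equation}\label{clifford}
\Cliff(E)\geq\min\{c,\ \deg E,\ \deg H\}.
\end{equation}
Note also that $h^0(E)\geq 2$ implies $\deg E\geq c$.

Fix $d$ with $2\leq d\leq g-1$. Put $n=2g-2$ and $M=C^{(d)}\times C^{(n-d)}$, and
let $\sigma:M\to C^{(n)}$ be the addition map, which is finite and flat. The
linear system $|K|$ is a smooth subvariety of $C^{(n)}$ of codimension $g-1$. We
define $P=P_d$ to be the scheme $\sigma^{-1}(|K|)$ and write $I$ for its ideal
sheaf. Thus $P$ is a local complete intersection of dimension $g-1$, finite and
flat over $|K|$. A general canonical divisor is reduced, so $P$ is generically
\'etale over $|K|$, and therefore reduced.

We recall the description of the cotangent bundle of a symmetric product
\cite[IV.2]{ACGH}, which holds in families. The cotangent space of $C^{(n)}$ at
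$Z$ is $H^0(K|_Z)$, and pulling back by an addition map is given by restriction
to the summands. For $Z\in|K|$, the conormal space of $|K|$ at $Z$ is the image
of $H^0(K)\to H^0(K|_Z)$.

\begin{definition}
Let $1\leq\mu\leq m$, let $\gamma\in P_{m-1}$, and let $\bar\gamma$ be its
truncation modulo $t^\mu$. We call $\gamma$ \emph{$\mu$-degenerate} if the map of
free $k[t]/(t^\mu)$-modules
$$\bar\gamma^*(I/I^2)\longrightarrow\bar\gamma^*\Omega_M$$
kills an element that is not divisible by $t$.
\end{definition}

The $\mu$-degenerate jets form a constructible set, being the image of the
scheme of pairs consisting of a jet and such an element. The $1$-degenerate jets
are those centered at singular points of $P$.

There is a corresponding invariant of valuations. Let $v$ be a divisorial
valuation on $M$ with center contained in $P$. Choose local equations
$F_1,\dots,F_{g-1}$ for $|K|$ near the image of the center, and regard them also
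as functions on $M$. Let $\mathfrak j_i$ be the ideal of $i\times i$ minors of
their Jacobian matrix on $M$, and put
$$\mu(v)=v(\mathfrak j_{g-1})-v(\mathfrak j_{g-2}).$$
This is the largest valuation of an elementary divisor of that matrix. It is
finite because $\sigma$ is generically \'etale. The next inequality holds for
every choice of the $F_i$.

\begin{proposition}\label{key}
Suppose that $C$ is not hyperelliptic. For every divisorial valuation $v$ on $M$
with center contained in $P$,
$$A(v)\geq(g-1)\,v(I)+\frac c4\,\mu(v).$$
\end{proposition}

The proof needs some preparation. Both sides are homogeneous in $v$. After
rescaling, we may therefore assume that $v$ is the restriction of the order of
vanishing along a prime divisor over $C^n$, which we again call $v$. Let $O$ be
its valuation ring, $t$ a uniformizer and $\kappa$ the residue field. We write
$\ell$ for the length of an $O$-module.

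The projections of $C^n$ give distinct points $x_1,\dots,x_n\in C(O)$, and hence
relative divisors
$$D=x_1+\dots+x_d,\qquad D'=x_{d+1}+\dots+x_n,\qquad Z=D+D'$$
on $C\times\Spec O$. The closed fiber $Z_0$ of $Z$ is a canonical divisor on
$C_\kappa$. Choose a rational function $z$ on $C$ that is regular and \'etale at
the images of the points of $Z_0$, and put $z_i=z(x_i)$. For $i\neq j$ set
$\delta_{ij}=v(z_i-z_j)$ if $x_i$ and $x_j$ have the same reduction, and
$\delta_{ij}=0$ otherwise. Each connected component of $Z$ has the form
$\Spec O[z]/\prod(z-z_i)$, the product being over the points with a given
reduction. In particular,
\begin{equation}\label{lipschitz}
h(x_i)\equiv h(x_j)\pmod{t^{\delta_{ij}}}\qquad\text{for all }h\in H^0(\cO_Z).
\end{equation}

We consider a chain of $O$-lattices
$$\cZ\subset\cA\subset\cB\subset\cL\subset\Omega$$
in the space of rational $1$-forms on $C^n$. The first three are the pull-backs
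of the cotangent bundles of $C^{(n)}$, $M$ and $C^n$. Thus
\begin{gather*}
\cZ=H^0(K|_Z)=\Bigl\{\sum_i h(x_i)\,dz_i\Bigm| h\in H^0(\cO_Z)\Bigr\},\\
\cA=H^0(K|_D)\oplus H^0(K|_{D'}),\qquad \cB=\bigoplus_i O\,dz_i.
\end{gather*}
The other two are
$$\cL=\cB+\sum_{i<j}O\,t^{-\delta_{ij}}(dz_i-dz_j),\qquad
\Omega=\Omega_{O/k}+O\,\frac{dt}t.$$
We have $df/f\in\Omega$ for every nonzero rational function $f$, which gives
$\cL\subset\Omega$. In characteristic zero, logarithmic differentials are
compatible with finite extensions of divisorial valuation rings, so
\begin{equation}\label{discrepancy}
A(v)=\ell(\Omega/\cA).
\end{equation}
Let $h\in H^0(\cO_Z)$ act by $h\cdot dz_i=h(x_i)\,dz_i$. This action preserves
$\cZ$ and $\cB$. By \eqref{lipschitz} it also preserves $\cL$.

For $s\geq1$, let $\Pi_s$ be the partition of $\{1,\dots,n\}$ in which distinct
$i$ and $j$ lie in the same block when $\delta_{ij}\geq s$.

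\begin{lemma}\label{half}
We have $\ell(\cL/\cA)\geq\frac12\,\ell(\cL/\cZ)$.
\end{lemma}

\begin{proof}
For a block of $\Pi_s$, let $u$ and $u'$ be the numbers of its indices that are
$\leq d$ and $>d$. All the sums below run over $s\geq1$ and over the blocks of
$\Pi_s$. The Vandermonde determinant gives
$$\ell(\cB/\cZ)=\sum\binom{u+u'}2,\qquad
\ell(\cB/\cA)=\sum\left(\binom u2+\binom{u'}2\right),$$
so $\ell(\cA/\cZ)=\sum uu'$. Next, $\cL$ contains $t^{-s}(dz_i-dz_j)$ whenever
$i$ and $j$ lie in one block of $\Pi_s$. Filtering $\cL$ by the submodules
$\cL\cap t^{-s}\cB$, we get $\ell(\cL/\cB)\geq\sum(u+u'-1)$. Therefore
$$\ell(\cL/\cA)-\ell(\cA/\cZ)\geq\sum\frac{(u-u')^2+u+u'-2}2.$$
Each term is nonnegative because $(u,u')\neq(0,0)$, and the lemma follows.
\end{proof}

For $j\geq1$, the images of $\cZ\cap t^j\cB$ and of $\cZ\cap t^j\cL$ in
$\cZ/t\cZ=H^0(K|_{Z_0})$ are $H^0(\cO_{Z_0})$-submodules. They are therefore the
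spaces of sections vanishing on certain subdivisors of $Z_0$, which we call
$G_j$ and $H_j$ respectively. Both sequences are nondecreasing, and they equal
$Z_0$ for large $j$. Put $E_j=Z_0-H_j$. Choosing bases adapted to the inclusion
$\cZ\subset\cL$, we see that
\begin{equation}\label{sumE}
\ell(\cL/\cZ)=\sum_{j\geq1}\deg E_j.
\end{equation}

\begin{lemma}\label{sandwich}
For all $i,j\geq1$ we have
$$G_{i+j}\leq G_i+G_j\qquad\text{and}\qquad
G_{\lceil j/2\rceil}\leq H_j\leq G_j.$$
\end{lemma}

\begin{proof}
The form $h\,dz\in\cZ$ lies in $t^j\cB$ exactly when all the values
$h(x_1),\dots,h(x_n)$ are divisible by $t^j$. Multiplying two such functions
gives the first inequality. The inequality $H_j\leq G_j$ follows from
$\cB\subset\cL$.

For the remaining one, put $s=\lceil j/2\rceil$ and let
$h\,dz\in\cZ\cap t^j\cL$. Let $\beta$ be a block of $\Pi_s$. The linear form
$\sum a_i\,dz_i\mapsto\sum_{i\in\beta}a_i$ kills $dz_i-dz_{i'}$ whenever
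$\delta_{ii'}\geq s$. It therefore maps $\cL$ into $t^{1-s}O$, and
$$\sum_{i\in\beta}h(x_i)\in t^{j+1-s}O\subset t^sO.$$
By \eqref{lipschitz}, the terms of this sum are congruent to one another modulo
$t^s$. Since $|\beta|$ is invertible in $O$, each of them lies in $t^sO$. Thus
$\cZ\cap t^j\cL\subset t^s\cB$, which gives $G_s\leq H_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Put $a=v(I)$ and $\mu=\mu(v)$. Let $N\subset\cZ$ be the submodule generated by
$dF_1,\dots,dF_{g-1}$. It is a direct summand of rank $g-1$, and $N/tN$ is the
image of $H^0(C_\kappa,K)$ in $H^0(K|_{Z_0})$. Since $v(F_i)\geq a$, we have
$t^{-a}N\subset\Omega$.

Let $N'$ be the saturation of $N$ in $\cL$. Then $\ell(N'/N)$ is the sum over
$j\geq1$ of the dimensions of the images of $N\cap t^j\cL$ in $N/tN$. The $j$-th
image consists of restrictions to $Z_0$ of canonical forms that vanish on $H_j$.
The space of these forms has dimension $h^0(K-H_j)=h^0(E_j)$, and it contains the
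form with divisor $Z_0$, whose restriction is zero. Hence
$$\ell(N'/N)\leq\sum_{j\geq1}\bigl(h^0(E_j)-1\bigr).$$
On the other hand,
$$\ell(\Omega/\cL)\geq\ell\bigl((\cL+t^{-a}N)/\cL\bigr)
=\ell\bigl((N'+t^{-a}N)/N'\bigr)\geq(g-1)a-\ell(N'/N).$$
Combining these inequalities with \eqref{discrepancy}, Lemma~\ref{half} and
\eqref{sumE}, we obtain
\begin{equation}\label{main}
A(v)\geq(g-1)a+\frac12\sum_{j\geq1}\Cliff(E_j).
\end{equation}

Every term of the sum is nonnegative by \eqref{clifford}, so we may assume that
$\mu\geq1$. By the definition of $\mu$, some element of $N\smallsetminus tN$
lies in $t^\mu\cA\subset t^\mu\cB$. This gives $h^0(K-G_\mu)\geq2$, and so
$\deg G_\mu\leq n-c$. Let $J$ be the largest integer with $\deg G_J\leq n-c$. It
exists because $c\geq1$, and $J\geq\mu$. As $n\geq4c$, we have
$\deg G_{J+1}>3c$.

Let $1\leq j\leq J$. Lemma~\ref{sandwich} gives $\deg E_j\geq n-\deg G_j\geq c$.
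Put $s=\lceil j/2\rceil$ and $l=\lceil(J+1)/s\rceil$, so that
$l\leq J/s+1\leq3J/j$. Using Lemma~\ref{sandwich} again,
$$3c<\deg G_{ls}\leq l\deg G_s\leq\frac{3J}j\,\deg H_j.$$
It now follows from \eqref{clifford} that $\Cliff(E_j)\geq cj/J$. Summing over
$j\leq J$ gives
$$\sum_{j\geq1}\Cliff(E_j)\geq\frac{c(J+1)}2\geq\frac{c\mu}2,$$
and \eqref{main} completes the proof.
\end{proof}

\begin{corollary}\label{jets}
Suppose that $C$ is not hyperelliptic, and let $1\leq\mu\leq m$. The set of
$\mu$-degenerate jets in $P_{m-1}$ has dimension at most $m(g-1)-c\mu/4$.
\end{corollary}

\begin{proof}
Let $B$ be an irreducible component of the closure of this set in $M_{m-1}$, and
let $v$ be the valuation attached to $B$ by Theorem~\ref{elm}. A general arc over
$B$ computes $v$ on $I$, $\mathfrak j_{g-1}$ and $\mathfrak j_{g-2}$, and its
truncation is a $\mu$-degenerate jet of $P$. Hence $v(I)\geq m$ and
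$\mu(v)\geq\mu$. By Proposition~\ref{key}, the codimension of $B$ is at least
$m(g-1)+c\mu/4$. Since $\dim M_{m-1}=2m(g-1)$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
By flatness, every irreducible component of $P$ maps onto $|K|$.

Suppose that $C$ is not hyperelliptic. The monodromy group of a general
hyperplane section of the canonical curve is the full symmetric group
\cite[III.1]{ACGH}, so $P$ is irreducible. Corollary~\ref{jets} with $\mu=1$ is
the stated bound, and $P$ has rational singularities by Theorem~\ref{mustata}.
The map
$$P\to\Pic^d(C)\times|K|,\qquad(D,D')\mapsto(\cO(D),D+D')$$
is finite. On the open set where $h^0(D)=1$, it is an isomorphism onto the
projectivized conormal bundle of the smooth locus of $W^0_d(C)$. As $P$ is
normal, it is the normalization of the closure of that bundle.

Suppose that $C$ is hyperelliptic. Over the reduced canonical divisors, the
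number of conjugate pairs contained in $D$ is locally constant on $P$, and it
takes both values $0$ and $1$. So $P$ is reducible. If $w$ is a Weierstrass
point, the fiber of $P$ over $(2g-2)w$ is a single point, and all the components
pass through it. Hence $P$ is not normal.
\end{proof}

\section{Singularities of the varieties of pencils and of the higher loci}

We keep the notation of the first section and put $b=g-d$. On $C^{(d)}$ we have
two mutually transpose maps of vector bundles, with fibers
$$\varphi_D:H^0(K)\to H^0(K|_D),\qquad
\varphi_D^*:H^0(\cO_D(D))\to H^1(\cO_C).$$
They define schemes
\begin{align*}
\Lambda&=\{(D,\omega)\mid\omega\neq0,\ \varphi_D(\omega)=0\},\\
X&=\{(D,\xi)\mid\xi\neq0,\ \varphi_D^*(\xi)=0\}.
\end{align*}
The map $(D,\omega)\mapsto(D,\operatorname{div}(\omega)-D)$ makes $\Lambda$ a
$\mathbf G_m$-torsor over $P$.

The scheme $X$ is cut out by $g$ equations in a smooth variety of dimension
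$2d$. For a family of divisors $D$ on $p:C\times T\to T$, we have
$\ker\varphi_D^*=p_*\cO(D)/\cO_T$. A $T$-point of $X$ is therefore the same as a
family of pencils $V$, a line subbundle $V_1\subset V$, and a trivialization of
$(V/V_1)\otimes V_1^{-1}$. In other words, $X$ is a $\mathbf G_m$-torsor over a
$\PP^1$-bundle over $G^1_d(C)$. In particular, $X\to G^1_d(C)$ is smooth and
surjective of relative dimension $2$.

These constructions make sense over any base. In the next two lemmas $C$ is a
curve over a finite field $\FF_q$. For $m\geq1$ we put $R_m=\FF_q[t]/(t^m)$ and
$$x_m=\frac{\#X(R_m)}{q^{m(2d-g)}},\qquad p_m=\frac{\#P(R_m)}{q^{m(g-1)}}.$$

\begin{lemma}\label{duality}
For every $m\geq2$,
$$x_m-x_{m-1}=(1-q^{-1})\,q^{bm}\,(p_m-p_{m-1}).$$
\end{lemma}

\begin{proof}
For $D\in C^{(d)}(R_m)$, the Smith normal form shows that
$\#\ker\varphi_D=q^{bm}\,\#\ker\varphi_D^*$. For either map, multiplication by
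$t$ identifies the kernel over $R_{m-1}$ with the set of elements of the kernel
over $R_m$ that vanish modulo $t$. Put $a_0=q^{-d}\,\#C^{(d)}(\FF_q)$ and
$$a_m=q^{-dm}\sum_{D\in C^{(d)}(R_m)}\#\ker\varphi_D^*\qquad(m\geq1).$$
Since $C^{(d)}$ is smooth of dimension $d$, for $m\geq1$ we get
\begin{align*}
\#X(R_m)&=q^{dm}(a_m-a_{m-1}),\\
\#\Lambda(R_m)&=q^{dm}\bigl(q^{bm}a_m-q^{b(m-1)}a_{m-1}\bigr).
\end{align*}
We also have $\#\Lambda(R_m)=(1-q^{-1})q^m\,\#P(R_m)$. Therefore
$$x_m=q^{bm}(a_m-a_{m-1}),\qquad(1-q^{-1})p_m=a_m-q^{-b}a_{m-1}.$$
Subtracting the second formula for $m-1$ from the one for $m$ gives
$$(1-q^{-1})(p_m-p_{m-1})=q^{-bm}x_m-q^{-b}q^{-b(m-1)}x_{m-1},$$
which is the required identity.
\end{proof}

\begin{lemma}\label{hensel}
Let $m\geq2$ and $\mu=\lfloor m/2\rfloor$. The jets that are not
$\mu$-degenerate contribute the same amount to $p_m$ and to $p_{m-1}$.
\end{lemma}

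\begin{proof}
Note that $\mu\leq m-\mu\leq m-1$. Fix a point of $P(R_{m-\mu})$ that is not
$\mu$-degenerate. In local coordinates, its liftings to $M(R_m)$ are the points
$y_0+t^{m-\mu}w$ with $w\in R_\mu^{2g-2}$. Let $F=(F_1,\dots,F_{g-1})$ be local
equations for $P$. As $2(m-\mu)\geq m$, there is $e\in R_\mu^{g-1}$ with
$$F(y_0+t^{m-\mu}w)=t^{m-\mu}\bigl(e+dF(y_0)\,w\bigr).$$
By nondegeneracy, the image of $dF(y_0)$ over $R_\mu$ contains the subgroup
$t^{\mu-1}R_\mu^{g-1}$. So the affine map $w\mapsto e+dF(y_0)w$ takes each of the
$q^{g-1}$ values in this subgroup equally often.

It follows that the liftings with $F\equiv0\pmod{t^{m-1}}$ are $q^{g-1}$ times as
numerous as those with $F=0$. Every point of $M(R_{m-1})$ has $q^{2g-2}$ liftings
to $M(R_m)$. Hence our point has $q^{g-1}$ times as many liftings to $P(R_m)$ as
to $P(R_{m-1})$.
\end{proof}

We return to a curve over $k$.

\begin{proof}[Proof of Theorem A]
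Put $\varepsilon=c/4-3b>0$. The curve is not hyperelliptic, and
$g\geq2c+1>24b$ gives $\rho=g-2b-2>0$. Let $S\subset X$ be the closed subset
where the Jacobian matrix of the $g$ equations has rank less than $g$. Every
component of $X$ has dimension at least $2d-g$, and $X\smallsetminus S$ is smooth
of that dimension.

Fix $m_0\geq2$. Choose a smooth projective model of $C$ over a finitely generated
subring of $k$. After localizing this ring, we may assume that reduction at every
closed point preserves the dimensions of the finitely many constructible sets
that we consider: the jets of $X$ centered in $S$ and the $\mu$-degenerate jets
of $P$, in orders less than $m_0$. Fix a closed point, and let $\FF_q$ run over
the finite extensions of its residue field. The constants implied below are
independent of $q$.

For $2\leq m\leq m_0$, Lemma~\ref{hensel} and Corollary~\ref{jets}, applied to
both $m$ and $m-1$, give
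$$p_m-p_{m-1}=O\bigl(q^{-c\lfloor m/2\rfloor/4}\bigr).$$
Since $m\leq3\lfloor m/2\rfloor$, Lemma~\ref{duality} yields
$$x_m-x_{m-1}=O\bigl(q^{-\varepsilon\lfloor m/2\rfloor}\bigr)
=O(q^{-\varepsilon}).$$

Let $s_m$ be the contribution to $x_m$ of the jets centered in $S$. The
contribution of the other jets does not depend on $m$, so
$s_m-s_{m-1}=O(q^{-\varepsilon})$. At a point of $S$ the tangent space of $X$ has
dimension greater than $2d-g$, whence $s_2\geq qs_1$. It follows that
$$s_1\leq\frac{s_2-s_1}{q-1}=O(q^{-1-\varepsilon}),\qquad
s_m=O(q^{-\varepsilon})\quad(m\leq m_0).$$
As $m_0$ was arbitrary, the Lang--Weil estimates give
$$\dim S\leq2d-g-1-\varepsilon,\qquad
\dim\pi_m^{-1}(S)\leq(m+1)(2d-g)-\varepsilon$$
for all $m\geq0$. By the first inequality, $X$ is a local complete intersection
of pure dimension $2d-g$, whose singular locus $S$ has codimension at least two.
So $X$ is normal.

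Write $G=G^1_d(C)$ and $W=W^1_d(C)$. Since $X\to G$ is smooth and surjective, $G$
is a normal local complete intersection of pure dimension $\rho$, and
$$\dim\pi_m^{-1}(G_{\sing})\leq(m+1)\rho-\varepsilon.$$
Because $\rho>0$, the scheme $G$ is nonempty and connected
(\cite{FL}, \cite[V.1]{ACGH}), and hence irreducible. By Theorem~\ref{mustata} it
has rational singularities, which are terminal if $\varepsilon>1$.

It remains to treat $W$. The map $\tau:G\to W$ is surjective and every component
of $W$ has dimension at least $\rho$, so $W$ is irreducible of dimension $\rho$.
On a small open subset $U\subset\Pic^d(C)$, the cohomology of a Poincar\'e bundle
is computed by a matrix, that is, by a morphism $f$ from $U$ to a space of
matrices. Let $Y$ be the variety of matrices with kernel of dimension at least
two. Let $\widetilde Y\to Y$ be the resolution that parameterizes matrices
together with a two-dimensional subspace of the kernel. The generic determinantal
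variety $Y$ is Cohen--Macaulay with rational singularities \cite[\S6.1]{Wey}.

Over $U$, the schemes $W$ and $G$ are cut out in $U\times Y$ and in
$U\times\widetilde Y$ by the entries of the matrix $y-f(x)$
\cite[IV.3]{ACGH}. Both have the expected dimension, so these entries form a
regular sequence in both cases. Pushing forward the Koszul complex gives
$R\tau_*\cO_G=\cO_W$. In particular, $W$ is normal and $\tau$ is birational.
Composing $\tau$ with a resolution of $G$, we conclude that $W$ has rational
singularities.
\end{proof}

\begin{remark}\label{sharp}
Suppose that $C$ has a pencil of degree $c+2$, as a general curve of any given
gonality does, and let $d\geq c+2$. Adding base points gives a subvariety of
$W^1_d(C)$ of dimension $d-c-2$. This exceeds $\rho$ exactly when $c<g-d$. So the
constant $12$ in Theorem A cannot be replaced by a constant less than $1$.
\end{remark}

We finish with the loci of higher rank. Here the obstruction comes from a single
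line bundle with many sections.

\begin{lemma}\label{obstruction}
Let $L\in\Pic^{g-1}(C)$ with $l=h^0(L)>r+1$. If $W^r_{g-1}(C)$ has dimension
$g-(r+1)^2$ and rational singularities at $L$, then $(r+1)l\leq g$.
\end{lemma}

\begin{proof}
Let $Y$ be the variety of $l\times l$ matrices of rank at most $l-r-1$. It is a
normal Gorenstein cone of dimension $l^2-(r+1)^2$, with $a$-invariant
$-l(l-r-1)$ \cite{BH}. On a neighborhood $U$ of $L$ we have
$W^r_{g-1}(C)=f^{-1}(Y)$, where $f$ is an $l\times l$ matrix of functions
vanishing at $L$. Thus $W^r_{g-1}(C)$ is the intersection in $U\times Y$ of the
$l^2$ Cartier divisors $T_1,\dots,T_{l^2}$ defined by the entries of $y-f(x)$.
All of them pass through the point $o=(L,0)$, and by the hypothesis on the
dimension their equations form a regular sequence there.

A variety has rational singularities along any Cartier divisor that has them
\cite{Elk}. So near $o$ each $T_1\cap\dots\cap T_i$ is Gorenstein with rational
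singularities, and in particular is normal and canonical. Inversion of adjunction
\cite{Kaw} says that, for a normal Cartier divisor $T$ on such a variety $V$ and
an effective Cartier divisor $B$ not containing $T$, the pair $(V,T+B)$ is log
canonical near $T$ if $(T,B|_T)$ is log canonical. Applying this repeatedly, we
find that $(U\times Y,\sum T_i)$ is log canonical at $o$.

The exceptional divisor of the blow-up of $o$ has log discrepancy $g+l(l-r-1)$
over $U\times Y$, and every $T_i$ has positive order along it. Hence
$g+l(l-r-1)\geq l^2$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $C$ be a smooth plane curve of degree $2j+3$. Its genus is $g=(j+1)(2j+1)$
and its gonality is $2j+2$. The line bundle $L=\cO_C(j)$ has degree $g-1$, and
$l=h^0(L)=(j+1)(j+2)/2$. For large $j$ we have $l>r+1$, while
$$(r+1)l\geq4l=(j+1)(2j+4)>g.$$
The theorem now follows from Lemma~\ref{obstruction}.
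\end{proof}

\end{document}
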